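\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\ep}{\epsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sect}[1]{\par\bigskip\noindent{\bf #1}\par\nobreak\medskip\noindent\ignorespaces}
\newcommand{\subs}[1]{\par\bigskip\noindent{\it #1}\par\nobreak\medskip\noindent\ignorespaces}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\eop}{\hspace*{\fill}$\square$\par\medskip}

\begin{document}
\begin{center}
{\bf Multisoliton solutions of the two-component Camassa-Holm system\\
and their density in the energy space}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\sect{Abstract}
We show that the smooth multisolitons of the two-component Camassa-Holm (CH2) system are dense in its energy space.
First, the $N$-soliton solution is proved to be smooth and single-valued for every $N$, with sharp amplitude bounds that involve only the two extreme velocities.
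Next, given arbitrary $u\in H^1(\R)$ and $0\le\rho\in L^2(\R)$, we write down a multisoliton with background density $\ep$ whose velocities are exactly the reciprocal eigenvalues of $(u,\rho)$ of modulus greater than $\ep$.
After subtraction of the background, it converges to $(u,\rho)$ in the norm of $H^1\times L^2$ as $\ep\to0$.
Hence every conservative solution with such data is a limit of smooth multisolitons, also beyond wave breaking. This includes the peakon-antipeakon solutions of the CH equation.
Last, density is shown to fail unless the background density and the linear dispersion both tend to zero.

\sect{1. Introduction}
The subject of this paper is the two-component Camassa-Holm (CH2) system
\[ m_t+um_x+2mu_x+\rho\rho_x=0,\qquad \rho_t+(\rho u)_x=0,\qquad m=u-u_{xx}+\kappa^2, \tag{1.1} \]
where $u$ and $\rho$ are real functions of $(x,t)\in\R^2$ and $\kappa\ge0$ is a constant.
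The system is due to Olver and Rosenau [1]. It models shallow water waves, with $\rho\ge0$ related to the depth [2], and for $\rho=0$ it is the CH equation [3].
We write its Lax pair as
\[ 4\Psi_{xx}=(1-2\lambda m-\lambda^2\rho^2)\Psi, \tag{1.2a} \]
\[ \Psi_t=-\Big(\frac1\lambda+u\Big)\Psi_x+\frac{u_x}{2}\Psi. \tag{1.2b} \]

Multisolitons with $u\to0$ and $\rho\to\rho_0>0$ as $|x|\to\infty$ were obtained by Holm and Ivanov [4] through inverse scattering.
Matsuno [5] expressed them in parametric form by four tau-functions. He verified the smoothness of the one-soliton solution, computed the phase shifts, and recovered the CH multisolitons by letting $\rho_0\to0$ at fixed $\kappa>0$.
He also reported that no limit of the smooth soliton produces a peakon.
Later work gave a construction by Darboux transformations [6], Gram determinants and discretizations for the opposite sign of $\rho\rho_x$ [7], and orbital stability [8].
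These results concern a finite-dimensional family of solutions or a neighborhood of it.

General solutions have been approached in other ways. Grunert, Holden and Raynaud [9] constructed the global conservative flow. They showed that a positive density preserves smoothness, and that conservative CH solutions are limits of smooth, but not explicit, CH2 solutions.
Inverse spectral theory linearizes the conservative flow under additional decay conditions at one or both ends of the line, and approximates it by multipeakons in a weak topology [10--12].
Since multipeakons have $\rho=0$, they cannot approach a profile with $\rho\ne0$ in the energy norm.

Our aim is to prove that the $N$-soliton formula of [5] is complete. The energy space is
\[ {\cal X}=\{(u,\eta)\in H^1(\R)\times L^2(\R):\ \eta\ge0\},\qquad \|(u,\eta)\|^2=\int_\R(u^2+u_x^2+\eta^2)\,dx. \tag{1.3} \]
The main result, theorem 4.1, assigns to each element of ${\cal X}$ explicit multisolitons with $\kappa=0$ and $\rho_0=\ep$ whose profiles $(u_\ep,\rho_\ep-\ep)$ converge to it in this norm.
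No smoothness, smallness, weighted decay or sign of $m$ is assumed.
The idea of approximating by reflectionless coefficients, obtained by joining two half-line Weyl functions, goes back to Marchenko's work on the Schr\"odinger operator [13]; see also [14]. The convergence there is local.
In our problem the standard continuity of the inverse spectral map gives only weak convergence, which cannot separate $\rho^2$ from rapid oscillations of $u_x$.
The central step is to show that no mass $\int\rho\,dx$ is lost in the limit.

The plan of the paper is the following. In section 2, we combine the four tau-functions into one function of the spectral parameter, which gives the eigenfunctions and the smoothness for all $N$.
In section 3, we derive sharp amplitude bounds, the energy, and a pointwise inequality.
In section 4, we prove the density theorem and deduce its consequences for conservative solutions and peakons.
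Section 5 contains concluding remarks.
The spectral data of a rough profile are constructed in appendix A, and the mass estimate is proved in appendix B.

\sect{2. Multisoliton solutions and their eigenfunctions}
In this section, we put the $N$-soliton solution into a form suited to spectral analysis. Here and in section 3, $\rho_0>0$ and $\kappa\ge0$ are arbitrary unless stated otherwise.

\subs{2.1. Parametric representation}
Put $r=\sqrt{\kappa^4+\rho_0^2}$ and $c_\pm=\kappa^2\pm r$, so that $c_+c_-=-\rho_0^2$. Define $\alpha\in(0,\pi/2]$ by $\cos\alpha=\kappa^2/r$, and set
\[ \lambda(\theta)=\frac{r}{\rho_0^2}(\cos\theta-\cos\alpha),\qquad s(\theta)=\frac{\sin\theta}{\sin\alpha}. \tag{2.1} \]
Then $s^2=1-2\kappa^2\lambda-\rho_0^2\lambda^2$. In the strip $0<{\rm Re}\,\theta<\pi$ we have ${\rm Re}\,s>0$, and $\lambda$ maps this strip conformally onto the plane cut along $(-\infty,1/c_-]$ and $[1/c_+,\infty)$.

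Choose distinct velocities $c_1,\dots,c_N\in\R\setminus[c_-,c_+]$ and real constants $E_j^0$ with $c_jE_j^0>0$. Define $\theta_j\in(0,\pi)$ by $\lambda(\theta_j)=1/c_j$, and put $s_j=s(\theta_j)$ and
\[ E_j=E_j^0\,\e^{s_j(y/\rho_0-c_j\tau)},\qquad b_j(\theta)=\frac{\sin\frac12(\theta-\theta_j)}{\sin\frac12(\theta+\theta_j)}, \tag{2.2} \]
\[ T(\theta)=\sum_{S\subset\{1,\dots,N\}}\ \prod_{j\in S}E_jb_j(\theta)\prod_{j,l\in S,\ j<l}b_l(\theta_j)^2. \tag{2.3} \]
The function $T$ is rational in $\e^{\ii\theta}$ and real for real $\theta$. Note that $b_j(-\theta)=1/b_j(\theta)$ and $b_j(\pm\ii\infty)=\e^{\pm\ii\theta_j}$. The tau-functions are
\[ \tilde f=T(\alpha),\qquad f=T(-\alpha),\qquad g=T(\ii\infty),\qquad \tilde g=T(-\ii\infty)=\bar g. \tag{2.4} \]
Since $b_j(\pm\alpha)$ has the sign of $c_j$, all terms of $f$ and $\tilde f$ are positive. By a {\it multisoliton} we mean
\[ x=\frac{y}{\rho_0}+\ln\frac{\tilde f}{f}+d,\qquad t=\tau,\qquad u=x_\tau,\qquad \rho=\frac1{x_y}, \tag{2.5} \]
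where $d\in\R$. The constant state $N=0$ is allowed.
This is the real $N$-soliton solution of theorems 2.1 and 2.2 of [5]. The parameters used there are $k_j=s_j/\rho_0$, $\tilde c_j=c_j$, $\e^{\ii\psi_j}=\e^{\ii\theta_j}\sgn c_j$ and
\[ \phi_j=-\ln|b_j(\alpha)|>0. \]

\subs{2.2. Eigenfunctions and smoothness}
We say that a function $\chi(\theta)$ is {\it coupled with constants} $e_j$ if, for each $j$, it is regular at $\theta_j$, has at most a simple pole at $-\theta_j$, and satisfies
\[ \lim_{\theta\to-\theta_j}\chi(\theta)/b_j(\theta)=e_j\chi(\theta_j). \tag{2.6} \]
The function $T$ is coupled with constants $E_j$. Indeed, only the terms with $j\in S$ contribute on the left, only those with $j\notin S$ contribute on the right, and $b_l(-\theta_j)b_l(\theta_j)^2=b_l(\theta_j)$.

Two consequences of (2.6) will be used. First, if $\chi_1$ and $\chi_2$ are coupled with the same constants, then the odd function
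\[ [\chi_1,\chi_2](\theta)=\chi_1(\theta)\chi_2(-\theta)-\chi_1(-\theta)\chi_2(\theta) \tag{2.7} \]
is regular at $\pm\theta_j$, because the residues cancel. Second,
\[ \chi(\theta)\chi(-\theta)=\frac{2e_j\chi(\theta_j)^2\sin^2\theta_j}{\cos\theta_j-\cos\theta}+O(1),\qquad(\theta\to\theta_j). \tag{2.8} \]
The next proof follows the usual method for Baker-Akhiezer functions [15].

\head{Theorem 2.1.} {\it For every $N$ and all parameters as above, (2.5) defines a single-valued real analytic solution of (1.1) on $\R^2$, with $\rho=\rho_0f\tilde f/|g|^2$. The functions $u$ and $\rho-\rho_0$ and their derivatives decay exponentially in $x$. Put
\[ \Psi(\theta)=\frac{T(\theta)\,\e^{\omega}}{\sqrt{f\tilde f}},\qquad \omega=\frac s2\Big(\frac y{\rho_0}-\frac\tau\lambda\Big). \tag{2.9} \]
Then $\Psi(\pm\theta)$ solve (1.2), and $[\Psi_x,\Psi]=s$.}

\head{Proof.} The function $\chi=T\e^\omega$ is coupled with the constants $E_j^0$. These do not depend on $y$ and $\tau$, so the same holds for all $y$ and $\tau$ derivatives of $\chi$ and $\Psi$.

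The function $[\chi_y,\chi]=[T_y,T]+(s/\rho_0)T(\theta)T(-\theta)$ is therefore odd, entire, $2\pi$-periodic and $O(\e^{|{\rm Im}\,\theta|})$. It is a multiple of $s$, and the limit $\theta\to\ii\infty$ gives
\[ [\chi_y,\chi]=s|g|^2/\rho_0. \tag{2.10} \]
At $\theta=\alpha$ this reads $f\tilde fx_y=|g|^2/\rho_0$.
Similarly, $[\chi_\tau,\chi]+(s/\lambda)f\tilde f$ is odd and bounded at $\pm\ii\infty$, and its singularities at $\pm\alpha$ are removable. Hence it vanishes, that is,
\[ [T_\tau,T]=\frac s\lambda\big\{T(\theta)T(-\theta)-f\tilde f\big\}. \tag{2.11} \]
As $\theta\to\ii\infty$, we get $g_\tau\bar g-g\bar g_\tau=\ii\rho_0(|g|^2-f\tilde f)$, one of the bilinear equations of [5].
A real zero of $g$ would force $f\tilde f=0$. Thus $g\ne0$ and $x_y>0$ everywhere.
The function $\ln(\tilde f/f)$ tends exponentially to constants as $y\to\pm\infty$, and its derivatives decay exponentially. So $y\mapsto x$ is an analytic diffeomorphism of $\R$, and the stated decay holds.

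Since $\partial_x=\rho\,\partial_y$, (2.10) and (2.11) give $[\Psi_x,\Psi]=s$ and $[\Psi_\tau,\Psi]=-s/\lambda$.
The Wronskian of $\Psi(\pm\theta)$ being constant, both functions satisfy $\Psi_{xx}=V\Psi$ with $V=-[\Psi_{xx},\Psi_x]/s$.
This is an even trigonometric polynomial, asymptotic to $\rho^2s^2/(4\rho_0^2)$ at $\ii\infty$.
At $\theta=\alpha$ we have $T\e^{sy/(2\rho_0)}(f\tilde f)^{-1/2}=\e^{(x-d)/2}$, so $V=1/4$ there.
Consequently $4V=1-2\lambda\hat m-\lambda^2\rho^2$ for some $\hat m(x,t)$. As $x\to-\infty$, we have $4V\to s^2$ and $\hat m\to\kappa^2$.

Write $\Psi_t=\beta\Psi_x+\beta_0\Psi$ simultaneously for $\pm\theta$. From $\partial_t=\partial_\tau-u\partial_x$ we find $\beta=-1/\lambda-u$, and the constancy of the Wronskian gives $\beta_0=-\beta_x/2$. This is (1.2b).
The compatibility condition is $V_t=\beta V_x+2\beta_xV-\beta_{xxx}/2$. Its coefficient of $\lambda^0$ gives $\hat m_x=u_x-u_{xxx}$, so $\hat m=m$. Its coefficients of $\lambda$ and $\lambda^2$ give (1.1). \eop

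\sect{3. Properties of multisoliton solutions}
In this section, we obtain three relations that hold for every $N$ and at all times. The first and the third come from the product
\[ \Gamma(\lambda)=\Psi(\theta)\Psi(-\theta)=T(\theta)T(-\theta)/(f\tilde f), \]
which is even in $\theta$ and hence rational in $\lambda$. By (2.8) and theorem 2.1,
\[ \Gamma(\lambda)=\frac{\rho_0}{\rho}+\sum_{j=1}^N\frac{a_j}{1-\lambda c_j},\qquad a_j=\frac{2E_jT(\theta_j)^2\sin^2\theta_j}{f\tilde f\,(\cos\theta_j-\cos\alpha)}\ge0. \tag{3.1} \]
Moreover, (2.4) and the limit $\theta\to\alpha$ in (2.11) show that
\[ \Gamma(0)=1,\qquad\Gamma'(0)=u. \tag{3.2} \]

\subs{3.1. Amplitude bounds}
Let $c_{\max}=\max(c_+,c_1,\dots,c_N)$ and $c_{\min}=\min(c_-,c_1,\dots,c_N)$.

\head{Theorem 3.1.} {\it Every multisoliton with $N\ge1$ satisfies, on all of $\R^2$,
\[ \rho_0<\rho\le\frac{c_{\max}|c_{\min}|}{\rho_0},\qquad c_{\min}-c_-\le u\le c_{\max}-c_+. \tag{3.3} \]
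The upper bound for $\rho$ is attained in every head-on collision of two solitons, and the bounds for $u$ are attained by single solitons.}

\head{Proof.} Fix $(x,t)$. If all $a_j$ vanished, then $T$ would have no poles by (2.6), and would be the constant $T(\theta_1)=0$. This contradicts $f>0$. Hence $\rho_0/\rho=1-\sum a_j<1$.

Discard the indices with $a_j=0$. The function
\[ \frac{\Gamma(1/c)}{c}=\frac{\rho_0}{\rho\,c}+\sum_j\frac{a_j}{c-c_j} \]
has exactly one zero between any two consecutive poles, and no others. Let $\gamma_j$ be the zero adjacent to $c_j$ on the side of the origin. Then
\[ \Gamma(\lambda)=\prod_j\frac{1-\lambda\gamma_j}{1-\lambda c_j},\qquad\frac\rho{\rho_0}=\prod_j\frac{c_j}{\gamma_j},\qquad u=\sum_j(c_j-\gamma_j). \tag{3.4} \]
If $1/\lambda\in(c_-,c_+)$, then $\theta$ is non-real with real part $0$ or $\pi$, so $\Psi(-\theta)=\overline{\Psi(\theta)}$. The Wronskian $s$ is not zero, whence $\Gamma=|\Psi|^2>0$. Therefore no $\gamma_j$ lies in $(c_-,c_+)$.
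By interlacing, the positive velocities contribute at most $c_{\max}/c_+$ to the product in (3.4) for $\rho/\rho_0$, and a number in $[0,c_{\max}-c_+]$ to the sum.
The negative ones contribute at most $c_{\min}/c_-$ and a number in $[c_{\min}-c_-,0]$. This proves (3.3).

For the equality cases, note that $b_j(0)=-1$, $b_j(\pi)=1$, $\lambda(0)=1/c_+$ and $\lambda(\pi)=1/c_-$.
For $N=1$ and $E_1=\pm1$ we get $\gamma_1=c_\pm$.
For $N=2$ and $c_1>0>c_2$, there is a point $(y,\tau)$ with $E_1=-E_2=1/|b_1(\theta_2)|$. There $T(0)=T(\pi)=0$, so $\gamma_1=c_+$, $\gamma_2=c_-$ and $\rho=c_1|c_2|/\rho_0$. \eop

\subs{3.2. Energy}
Only the case $\kappa=0$ will be needed.

\head{Proposition 3.1.} {\it A multisoliton with $\kappa=0$ satisfies, at all times,}
\[ \|(u,\rho-\rho_0)\|^2=2\sum_{j=1}^N(s_jc_j^2-\rho_0^2\phi_j)\le2\sum_{j=1}^Nc_j^2. \tag{3.5} \]

\head{Proof.} For $\theta$ near $\alpha=\pi/2$, the ratio of each term of $T$ to the corresponding term of $\tilde f$ is close to 1. So $h=2\Psi_x/\Psi$ is analytic in $\lambda$ near $0$, and $h-s$ decays exponentially in $x$, uniformly in $\lambda$.
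Insert $h=1+\lambda h_1+\lambda^2h_2+\cdots$ into $2h_x+h^2=1-2\lambda m-\lambda^2\rho^2$. Since $h_1$ is bounded,
\[ h_1=u_x-u,\qquad 2h_{2,x}+2h_2=-(u-u_x)^2-\rho^2. \tag{3.6} \]
On the other hand, $\Psi\e^{-sx/2}$ equals $T(f\tilde f)^{-1/2}(f/\tilde f)^{s/2}$ up to a factor independent of $x$. Thus, for small real $\lambda$,
\[ \int_\R(h-s)\,dx=2\sum_j\big\{\ln|b_j(\theta)|+s\phi_j\big\}. \]
We have $d\ln|b_j|/d\lambda=-s_jc_j/\{s(1-\lambda c_j)\}$ and $s=1-\rho_0^2\lambda^2/2+\cdots$. The coefficients of $\lambda^2$ give
\[ \int_\R(u^2+u_x^2+\rho^2-\rho_0^2)\,dx=2\sum_j(s_jc_j^2+\rho_0^2\phi_j). \]
Finally, $\int(\rho-\rho_0)dx$ is the total increment of $y-\rho_0x$, which is $2\rho_0\sum\phi_j$ by (2.5). Subtracting $2\rho_0$ times this quantity gives (3.5), since $s_j\le1$ and $\phi_j>0$. \eop

\subs{3.3. A pointwise inequality}
With $\eta=\rho-\rho_0$, the first equation of (1.1) can be written as
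\[ u_t+\Big(\frac{u^2}2+P\Big)_x=0,\qquad P=\frac12\e^{-|x|}*\Big(u^2+\frac{u_x^2}2+2\kappa^2u+\rho_0\eta+\frac{\eta^2}2\Big). \tag{3.7} \]

\head{Proposition 3.2.} {\it Every multisoliton satisfies $u^2/2+P\ge c_+u$.}

\head{Proof.} Write $\Gamma=1+\lambda u+\lambda^2\Gamma_2+\cdots$. By (1.2b), $\Gamma_t=-(1/\lambda+u)\Gamma_x+u_x\Gamma$, whose coefficient of $\lambda$ is $u_t=-\Gamma_{2,x}$.
As $\Gamma_2\to0$ for $x\to-\infty$, (3.7) gives $\Gamma_2=u^2/2+P$.
By (3.1), $\Gamma_2-c_+u=\sum a_jc_j(c_j-c_+)$, and each term is non-negative. \eop

\sect{4. The limit of vanishing background}
In this section, we attach spectral data to an arbitrary profile $(u,\rho)\in{\cal X}$, build a multisoliton from a finite part of them, and pass to the limit. We take $\kappa=0$ in sections 4.1--4.4. A prime on a function of $x$ denotes the $x$ derivative.

\subs{4.1. Spectral data of a finite-energy profile}
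A solution of (1.2a) now means a function $\psi\in H^1_{\rm loc}$ such that
\[ \int(4\psi'\varphi'+\psi\varphi)\,dx=2\lambda\int\{u\psi\varphi+u'(\psi\varphi)'\}\,dx+\lambda^2\int\rho^2\psi\varphi\,dx \tag{4.1} \]
for all test functions $\varphi$. We call $c\ne0$ a {\it velocity} of the profile if (4.1) with $\lambda=1/c$ has a non-zero solution in $H^1(\R)$, called an eigenfunction.

Following the reduction to strings and canonical systems used by Eckhardt and Kostenko [11, 16], put $q=u+u'$ and
\[ Y_1=\lambda^{-1}\e^{-x/2}(2\psi'+\psi-\lambda q\psi),\qquad Y_2=\e^{x/2}\psi. \tag{4.2} \]
Since $m=q-q'$, differentiation shows that for $\lambda\neq0$, (4.1) is equivalent to
\[ Y'=\lambda JHY,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad H=\frac12\begin{pmatrix}\e^x&q\\q&\e^{-x}(q^2+\rho^2)\end{pmatrix}. \tag{4.3} \]
In particular, $\psi^{[1]}=2\psi'-\lambda u'\psi$ is continuous. We also note that
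\[ 2\,Y^*HY=|\lambda|^{-2}|2\psi'+\psi|^2+\rho^2|\psi|^2. \tag{4.4} \]

Let $\Phi(x,\lambda)$ and $\Theta(x,\lambda)$ solve (4.3) with $\Phi(0)=(1,0)^T$ and $\Theta(0)=(0,1)^T$. We use the following results of the theory of canonical systems on $[0,\infty)$; see [17] and chapters 3--5 of [18]. They apply whenever $q$ and $\rho\ge0$ are locally square integrable. A Herglotz function is an analytic function on the upper half-plane with non-negative imaginary part, extended to the lower one by reflection.

\medskip\noindent
(F1) For non-real $\lambda$, there is a unique $M(\lambda)$ such that $W=\Theta+M\Phi$ satisfies $\int_0^\infty W^*HW\,dx<\infty$. The Weyl function $M$ is a Herglotz function. The measure $\sigma$ in its integral representation satisfies, for compactly supported vector functions $v$,
\[ \int_\R\Big|\int_0^\infty\Phi(x,\mu)^THv\,dx\Big|^2d\sigma(\mu)\le\int_0^\infty v^*Hv\,dx. \]

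\noindent
(F2) With $\xi=\int_0^x{\rm tr}\,H\,dx$ as the independent variable, $H\mapsto M$ is a homeomorphism from the real matrix functions $H\ge0$ of trace one, with weak-$*$ convergence, onto the Herglotz functions together with $\infty$, with locally uniform convergence. The solutions depend continuously on $H$, locally uniformly in $(\xi,\lambda)$. The representation of $M$ contains a linear term only if $H_{11}=0$ near the origin.

\medskip\noindent
(F3) The entries of $\Phi(x,\cdot)$ and $\Theta(x,\cdot)$ are entire functions of Cartwright class. For $x>0$, $\Phi_2(x,\cdot)$ has only real zeros, and its exponential type is given by the Krein-de Branges formula
\[ \ell(x)=\int_0^x\sqrt{\det H}\,dx=\frac12\int_0^x\rho\,dx. \tag{4.5} \]
In particular, $\ln|\Phi_2(x,\ii\nu)|/|\nu|\to\ell(x)$ as $\nu\to\pm\infty$.

\medskip
For systems of the form (4.3), $x$ is recovered from $\int_0^xH_{11}dx=(\e^x-1)/2$. If the Weyl functions $M_n$ of such systems converge to that of another one, then (F2) gives $x_n(\xi)\to x(\xi)$. The inverse functions converge too, so
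\[ \int_0^xH_n\,dx\to\int_0^xH\,dx,\qquad\Phi_n(x,\cdot)\to\Phi(x,\cdot)\ \hbox{locally uniformly},\qquad(x>0). \tag{4.6} \]

Let $M_+,\sigma_+$ belong to the profile $(u,\rho)$, and $M_-,\sigma_-$ to its reflection $(u(-x),\rho(-x))$.
If $\psi_\pm\in H^1(\R_\pm)$ solve (4.1) and $\psi_\pm(0)=1$, then (4.2) and (4.4) give
\[ M_\pm(\lambda)=\frac{1\pm\psi_\pm^{[1]}(0)}{\lambda}-u(0). \tag{4.7} \]
We introduce the Herglotz function
\[ \Delta(\lambda)=M_+(\lambda)+M_-(\lambda)+2u(0)-\frac2\lambda. \tag{4.8} \]

\head{Proposition 4.1.} {\it Let $(u,\rho)\in{\cal X}$.

{\rm(a)} The velocities $c_j$ are real and at most countable, and $2\sum c_j^2\le\|(u,\rho)\|^2$. Only countably many points are zeros of an eigenfunction.

{\rm(b)} The functions $M_\pm$ are meromorphic in $\mathbb C$ and vanish at $0$. Thus $\sigma_\pm$ are discrete, and
\[ M_\pm(\lambda)=\int_\R\frac{\lambda}{\mu(\mu-\lambda)}\,d\sigma_\pm(\mu). \tag{4.9} \]

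{\rm(c)} If no eigenfunction vanishes at $x=0$, then $M_+$ and $M_-$ have no common pole, and the zeros of $\Delta$ are exactly the numbers $1/c_j$.}

\medskip
The proof is given in appendix A. From now on we place the origin at a point where no eigenfunction vanishes.

The zeros and poles of $\Delta$ are real, simple and interlacing, and $0$ is a pole. Let $\mu_j=1/\gamma_j$ be the first pole beyond $1/c_j$, as seen from the origin, and put $\gamma_j=0$ if there is none. With a suitable numbering,
\[ c_1>\gamma_1>c_2>\gamma_2>\cdots\ge0\ge\cdots>\gamma_{-2}>c_{-2}>\gamma_{-1}>c_{-1}, \tag{4.10} \]
where either half of the sequence may be finite or empty. Each $\mu_j$ is an atom of exactly one of $\sigma_\pm$, and we denote its mass by $w_j$.
Let $\Xi$ be the union of the disjoint intervals with end points $\gamma_j$ and $c_j$. The exponential representation of Herglotz functions, applied to $\Delta$ and to $-2/\lambda$, gives
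\[ \Gamma(\lambda):=-\frac2{\lambda\Delta(\lambda)}=\exp\int_\Xi\frac{\lambda\sgn c}{1-\lambda c}\,dc=\prod_j\frac{1-\lambda\gamma_j}{1-\lambda c_j}. \tag{4.11} \]
By (4.8), $\Gamma(0)=1$ and $\Gamma'(0)=u(0)$.

\subs{4.2. The density theorem}
Fix $\ep>0$ and take $\rho_0=\ep$, $\kappa=0$ in section 2. Then $c_\pm=\pm\ep$, $\lambda=\ep^{-1}\cos\theta$ and $s=\sin\theta$.
We keep the finitely many indices with $|c_j|>\ep$, and set
\[ \gamma_j^\ep=\max(|\gamma_j|,\ep)\sgn c_j,\qquad\cos\theta_j=\frac\ep{c_j},\qquad\cos\vartheta_j=\frac\ep{\gamma_j^\ep}. \tag{4.12} \]
Here $\vartheta_j\in(-\pi,0)$ if $|\gamma_j|>\ep$ and $\mu_j$ is a pole of $M_+$, and $\vartheta_j\in[0,\pi]$ otherwise. With products over the indices kept, put
\[ E_j^0=\sgn c_j\ \prod_l\left|\frac{\sin\frac12(\theta_j+\vartheta_l)}{\sin\frac12(\theta_j-\vartheta_l)}\right|\ \prod_{l\ne j}\left|\frac{\sin\frac12(\theta_j+\theta_l)}{\sin\frac12(\theta_j-\theta_l)}\right|. \tag{4.13} \]
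Choose $d$ in (2.5) so that $x=0$ at $y=\tau=0$.

\head{Theorem 4.1.} {\it Let $u\in H^1(\R)$ and $0\le\rho\in L^2(\R)$. Let $(u_\ep,\rho_\ep)$ be the multisoliton with $\kappa=0$ and $\rho_0=\ep$ whose velocities are the velocities $c_j$ of $(u,\rho)$ with $|c_j|>\ep$, and whose phases are given by (4.13). Then}
\[ \|u_\ep(\cdot,0)-u\|_{H^1(\R)}+\|\rho_\ep(\cdot,0)-\ep-\rho\|_{L^2(\R)}\to0,\qquad(\ep\to0). \tag{4.14} \]

The proof occupies the next two subsections and appendix B. Quantities marked with $\ep$ refer to this multisoliton at $t=0$, and $\Gamma_\ep$ is its function (3.1) at $x=0$.

\subs{4.3. Weyl functions of the approximating multisoliton}
The phases (4.13) are chosen to prescribe the zeros of $T$.

\head{Proposition 4.2.} {\it At $y=\tau=0$, the function $T$ is a non-zero constant multiple of
\[ T_*(\theta)=\prod_l\frac{\sin\frac12(\theta-\vartheta_l)}{\sin\frac12(\theta+\theta_l)}. \]
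Consequently,}
\[ \Gamma_\ep(\lambda)=\prod_{|c_j|>\ep}\frac{1-\lambda\gamma_j^\ep}{1-\lambda c_j}. \tag{4.15} \]

\head{Proof.} By (4.10), the $N$ numbers $\cos\theta_l$ strictly separate the $N+1$ numbers $0$ and $\cos\vartheta_l$.
So $T_*$ is coupled with non-zero real constants $e_j$, and evaluating (2.6) gives $|e_j|=|E_j^0|$. With $z=\cos\theta$,
\[ T_*(\theta)T_*(-\theta)=\prod_l\frac{z-\cos\vartheta_l}{z-\cos\theta_l}. \tag{4.16} \]
Because of the interlacing, $z$ times (4.16) has negative residues. Comparison with (2.8) shows that $e_j$ has the sign of $\cos\theta_j$. Hence $e_j=E_j^0$.

Now $[T,T_*]$ is odd, entire and bounded, so it vanishes and $T/T_*$ is even. This quotient is bounded at $\pm\ii\infty$, and its only possible poles are simple ones at the $\vartheta_l$.
An even periodic function has no simple pole at $0$ or $\pi$. A pole at any other $\vartheta_l$ would require one at $-\vartheta_l$, which is excluded because the $\cos\vartheta_l$ are distinct.
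Thus $T/T_*$ is constant, and it is non-zero since $f>0$. Formula (4.15) follows from (4.16) and $\Gamma_\ep(0)=1$. \eop

\head{Proposition 4.3.} {\it On $|\mu|<1/\ep$, the measure $\sigma_\pm^\ep$ is discrete and has the same atoms $\mu_j$ as $\sigma_\pm$. Their masses satisfy
\[ w_j^\ep\ge\tfrac12w_j\sqrt{1-\ep^2\mu_j^2}. \tag{4.17} \]
On $|\mu|>1/\ep$,
\[ d\sigma_\pm^\ep(\mu)\ge\frac\ep\pi\sqrt{1-(\ep\mu)^{-2}}\,d\mu. \tag{4.18} \]
As $\ep\to0$, $u_\ep(0)\to u(0)$, and $M_\pm^\ep\to M_\pm$ locally uniformly in $\mathbb C\setminus\R$.}

\head{Proof.} Let $Z(\theta)$ be the value of $2\Psi_x/\Psi-\lambda u_\ep'$ at $x=t=0$. It is rational in $\e^{\ii\theta}$ and real for real $\theta$. By proposition 4.2, its finite poles lie among the $\vartheta_l$.
For $0<{\rm Re}\,\theta<\pi$, the solution $\Psi(\mp\theta)$ decays exponentially as $x\to\pm\infty$. Therefore (4.7) applies and gives
\[ M_\pm^\ep=\frac{1\pm Z(\mp\theta)}\lambda-u_\ep(0). \tag{4.19} \]
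The Wronskian relation reads $Z(\theta)-Z(-\theta)=2s/\Gamma_\ep$. Hence
\[ M_+^\ep+M_-^\ep+2u_\ep(0)-\frac2\lambda=-\frac{2s}{\lambda\Gamma_\ep}=s\,Q_\ep\,\Delta,\qquad Q_\ep=\frac\Gamma{\Gamma_\ep}. \tag{4.20} \]
By (3.6), $Z(\theta)=1-\lambda u_\ep(0)+O(\lambda^2)$ near $\theta=\pi/2$, so $M_-^\ep(0)=0$. Then (3.2) and (4.20) give $M_+^\ep(0)=0$. By (F2), the representation (4.9) holds for $M_\pm^\ep$ as well.

On the cuts, $Z(-\theta)=\overline{Z(\theta)}$, so $M_+^\ep$ and $M_-^\ep$ have equal imaginary parts. By (4.20), each measure has the density $|s|/(\pi|\mu|\Gamma_\ep(\mu))$ there.
Every factor of (4.15) lies in $(0,1]$ for real $|\lambda|>1/\ep$, because $\ep\le|\gamma_j^\ep|<|c_j|$. This proves (4.18).

For $|\lambda|<1/\ep$, (4.11) and (4.15) give
\[ Q_\ep(\lambda)=\exp\int_{\Xi\cap[-\ep,\ep]}\frac{\lambda\sgn c}{1-\lambda c}\,dc. \tag{4.21} \]
Thus $Q_\ep\to1$ locally uniformly in $\mathbb C$. For real $\lambda$, the exponent is at least $-\ln(1+\ep|\lambda|)$, so $Q_\ep\ge1/2$.
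On $(-1/\ep,1/\ep)$, the functions $M_\pm^\ep$ are real and meromorphic. By (4.20), their sum has its poles at the $\mu_j$, with masses
\[ w_j^\ep=w_j\,Q_\ep(\mu_j)\sqrt{1-\ep^2\mu_j^2}. \]
By (4.19), $\mu_j$ is a pole of $M_+^\ep$ alone if $\vartheta_j<0$, and of $M_-^\ep$ alone if $\vartheta_j>0$. This proves the first assertion and shows that $w_j^\ep\to w_j$.

Next, $u_\ep(0)=\Gamma_\ep'(0)\to\Gamma'(0)=u(0)$. By (4.20), $M_+^\ep+M_-^\ep\to M_++M_-$ uniformly on a small circle about $0$. The derivatives at $0$ therefore converge:
\[ \int\mu^{-2}\,d(\sigma_+^\ep+\sigma_-^\ep)\to\int\mu^{-2}\,d(\sigma_++\sigma_-)=\sum_jw_j\mu_j^{-2}. \]
The limit measures are purely atomic, each of their atoms is approached, and the total mass converges. Hence $\mu^{-2}\sigma_\pm^\ep\to\mu^{-2}\sigma_\pm$ in total variation, and (4.9) gives $M_\pm^\ep\to M_\pm$. \eop

\subs{4.4. Convergence in the energy norm}
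By (4.6), the convergence of the Weyl functions controls the weak limits of $q_\ep$ and of $q_\ep^2+\rho_\ep^2$, but not that of $\rho_\ep$. The lower bounds (4.17) and (4.18) supply what is missing.

\head{Proposition 4.4.} {\it For every $L>0$,
\[ \liminf_{\ep\to0}\int_0^L\rho_\ep\,dx\ge\int_0^L\rho\,dx, \tag{4.22} \]
and the same holds on $[-L,0]$.}

\medskip
We defer the proof to appendix B.

\head{Proof of theorem 4.1.} Propositions 3.1 and 4.1 give
\[ \|(u_\ep,\rho_\ep-\ep)\|^2\le2\sum_{|c_j|>\ep}c_j^2\le\|(u,\rho)\|^2. \tag{4.23} \]
Let $(\hat u,\hat\rho)$ be a weak limit of $(u_\ep,\rho_\ep-\ep)$ in $H^1\times L^2$ along a sequence $\ep\to0$. By proposition 4.3, $\hat u(0)=u(0)$, and (4.6) holds on both half-lines.

The off-diagonal entry of $H$ shows that $\hat u+\hat u'=u+u'$ for $x>0$, and $\hat u-\hat u'=u-u'$ for $x<0$. Hence $\hat u=u$.
The entry $H_{22}$ and weak lower semicontinuity show that, for $0\le a<b$,
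\[ \int_a^b\e^{-x}(q^2+\hat\rho^2)\,dx\le\lim\int_a^b\e^{-x}(q_\ep^2+\rho_\ep^2)\,dx=\int_a^b\e^{-x}(q^2+\rho^2)\,dx. \]
So $\hat\rho\le\rho$ almost everywhere on $x>0$. Proposition 4.4 gives $\int_0^L\hat\rho\,dx\ge\int_0^L\rho\,dx$ for all $L$, and therefore $\hat\rho=\rho$ on $x>0$. The reflected argument applies on $x<0$.

Thus the whole family converges weakly to $(u,\rho)$. In view of (4.23), it converges in norm. \eop

\subs{4.5. Necessity of the vanishing background}
For $\bar\rho,\bar\kappa\ge0$, let ${\cal S}(\bar\rho,\bar\kappa)$ be the set of limits in $H^1\times L^2$ of multisoliton profiles $(u,\rho-\rho_0)$ along sequences with $(\rho_0,\kappa)\to(\bar\rho,\bar\kappa)$. The number of solitons, their velocities and their phases are unrestricted.

\head{Theorem 4.2.} {\it One always has ${\cal S}(\bar\rho,\bar\kappa)\subset{\cal X}$. Equality holds if and only if $\bar\rho=\bar\kappa=0$.}

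\head{Proof.} The inclusion follows from (3.3), and ${\cal S}(0,0)={\cal X}$ from theorem 4.1.
The inequality of proposition 3.2 passes to limits in $H^1\times L^2$, with $c_+$ replaced by $\bar\kappa^2+\bar r$, where $\bar r=\sqrt{\bar\kappa^4+\bar\rho^2}$.
For $(u,\eta)=(\delta\e^{-|x|},0)$ at $x=0$, it reads $\delta^2+\bar\kappa^2\delta\ge(\bar\kappa^2+\bar r)\delta$. This is false for $0<\delta<\bar r$. \eop

\head{Remark 4.1.} There is no such restriction on the target if only local convergence is required. Cutting off and applying theorem 4.1, we see that every pair $u\in H^1_{\rm loc}$, $0\le\rho\in L^2_{\rm loc}$ is a limit of multisoliton profiles in $H^1_{\rm loc}\times L^2_{\rm loc}$. This covers periodic and step-like profiles, and profiles on a positive background.

\subs{4.6. Reduction to conservative solutions and peakons}
We use the following properties of the global conservative flow of (1.1) with $\kappa=0$, established in sections 3--6 of [9].
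It is defined by the unique solution of the Lagrangian form of (1.1), and so contains the multisolitons.
If the initial values of $(u,\rho-\rho_0,\rho_0)$ converge in $H^1\times L^2\times\R$, then at each later time $u$ converges in $L^\infty$ and $\rho-\rho_0$ converges weakly.
For $\rho_0=0$, the norm (1.3) of the solution equals its initial value at almost every time.
Negative times are covered by the symmetry $(t,u)\mapsto(-t,-u)$.

\head{Theorem 4.3.} {\it Let $(u,\rho)$ be the conservative solution of (1.1) with $\kappa=0$ and arbitrary initial data in ${\cal X}$. Let $(u_\ep,\rho_\ep)$ be the multisolitons that theorem 4.1 assigns to these data. Then $u_\ep\to u$ uniformly on $\R\times[-t_0,t_0]$ for every $t_0>0$. For almost every $t$, $(u_\ep,\rho_\ep-\ep)\to(u,\rho)$ in $H^1\times L^2$.}

\head{Proof.} By theorem 4.1 and the continuity of the flow, $u_\ep(\cdot,t)\to u(\cdot,t)$ in $L^\infty$ for each $t$.
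The bound (4.23) holds at all times, so (3.7) shows that $\partial_tu_\ep$ is bounded in $L^2$, uniformly in $t$ and $\ep\le1$.
Together with the $H^1$ bound, this gives $\|u_\ep(\cdot,t)-u_\ep(\cdot,t')\|_{L^\infty}\le C|t-t'|^{1/2}$. Hence the convergence is uniform for $|t|\le t_0$.
At each time the pair converges weakly in $H^1\times L^2$. By (4.23), it converges strongly whenever the norm of the limit equals its initial value. \eop

\head{Remark 4.2.} Take $\rho=0$ and $u(x,0)=\sum_{j=1}^Np_j\e^{-|x-x_j|}$, with distinct $x_j$ and non-zero $p_j$ of arbitrary signs. The operator $A$ of appendix A then has rank $N$, and there are exactly $N$ velocities.
Thus every conservative $N$-peakon-antipeakon solution of the CH equation is the limit of smooth $N$-soliton solutions of the CH2 system with the same $N$ and the same velocities. The convergence persists through all collisions.
The peakon limit of the CH multisolitons [19] yields peakons of one sign only.
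The case $N=1$ shows that the negative statement about peakons in section 5 of [5] does not extend to the limit $\rho_0\to0$ with $\kappa=0$.

\sect{5. Concluding remarks}
With $N$ and $\kappa>0$ fixed, the limit $\rho_0\to0$ taken in [5] leads to the CH multisolitons. We have shown that with $\kappa=0$, and with $N$ determined by the spectrum, the same formula yields every conservative solution with data in ${\cal X}$.
The approximants are globally smooth and carry the exact velocities of the data.

Several questions are not settled here. Theorem 4.1 gives no rate, and theorem 4.3 is uniform only on bounded time intervals.
We do not know whether smoother data can be approximated in higher Sobolev norms.
The system with the opposite sign of $\rho\rho_x$ is outside the scope of the method, since the matrix $H$ is then indefinite.

\sect{Appendix A. Proof of Proposition 4.1}
(a) We linearize the quadratic pencil as in [20]. The resulting trace formula appears in [10] for decaying data.
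Equip $H^1(\R)$ with the norm $(\int4|\psi'|^2+|\psi|^2)^{1/2}$. Then (4.1) reads $\psi=\lambda A\psi+\lambda^2B\psi$, with bounded self-adjoint operators $A$ and $B\ge0$.
The reproducing kernel of this space is $\e^{-|x-x'|/2}/4$. Hence ${\rm tr}\,B=\frac14\int\rho^2dx$ and, for $u\in C_c^\infty$,
\[ {\rm tr}\,A^2=\frac14\iint\e^{-|x-x'|}m(x)m(x')\,dx\,dx'=\frac12\int(u^2+u'^2)\,dx. \]
The equality of the outer members extends to $u\in H^1$ by linearity and density. Therefore
\[ K=\begin{pmatrix}A&B^{1/2}\\B^{1/2}&0\end{pmatrix} \]
is a self-adjoint Hilbert-Schmidt operator with ${\rm tr}\,K^2=\frac12\|(u,\rho)\|^2$.
Its eigenvectors for an eigenvalue $c\ne0$ are $(\psi,c^{-1}B^{1/2}\psi)$, where $\psi$ is an eigenfunction for the velocity $c$. This proves the first assertion.

The Wronskian $\psi\tilde\psi^{[1]}-\psi^{[1]}\tilde\psi$ of two solutions is constant, and it is integrable if both lie in $H^1$ of a half-line. Such solutions are therefore proportional. In particular, each velocity has one eigenfunction up to a factor, and we take it real.
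At a zero of $\psi$ we have $Y_1\ne0$. By (4.3), $Y_2\exp(-\frac\lambda2\int q\,dx)$ is strictly monotone near that point. So the zeros are isolated, and there are countably many in all.

(b) Seek $\psi_+=\e^{-x/2}+\chi$ with $\chi\in H_0^1(\R_+)$. Then (4.1) on $\R_+$ becomes
\[ (1-\lambda A_0-\lambda^2B_0)\chi=\lambda\chi_1+\lambda^2\chi_2, \]
where $A_0,B_0$ are the compressions of $A,B$ to $H^1_0(\R_+)$ and $\chi_1,\chi_2$ are fixed.
By the analytic Fredholm theorem, $\psi_+$ is meromorphic in $\lambda\in\mathbb C$ with values in $H^1(\R_+)$, and equals $\e^{-x/2}$ at $\lambda=0$.
Integrate the first component of (4.3) over $\R_+$. Since $\e^{x/2}Y_1\in L^2$, there is no boundary term at infinity, and
\[ M_+(\lambda)=Y_1(0)=\frac12\int_0^\infty\e^{-x/2}\big\{q(2\psi_+'+\psi_+)+\lambda\rho^2\psi_+\big\}\,dx. \]
This function is meromorphic and vanishes at $0$. By (F2), its representation has no linear term, which gives (4.9). The same applies to $M_-$.

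(c) We have $\psi_+=\e^{-x/2}(\Theta_2+M_+\Phi_2)$, so $\psi_+$ and $M_+$ have the same poles. At a pole, the residue of $\psi_+$ is a non-zero solution in $H^1(\R_+)$ that vanishes at $0$. The same is true on $\R_-$.
A common pole would thus give an eigenfunction vanishing at $0$, which is excluded.
At a pole of just one of $M_\pm$, the decaying solutions on the two half-lines are not proportional. There is then no eigenfunction, and $\Delta$ has a pole.
At any other $\lambda\ne0$, (4.7) gives $\lambda\Delta=\psi_+^{[1]}(0)-\psi_-^{[1]}(0)$. This vanishes exactly when $\psi_+$ and $\psi_-$ join to form an eigenfunction. \eop

\sect{Appendix B. Proof of Proposition 4.4}
By (4.5), we must show that the exponential type cannot increase in the limit. We begin with an estimate that uses only the part (4.18) of the spectral measure.

\head{Lemma B.1.} {\it Let $R\ge2$, and let $F$ be entire of exponential type at most $\ell_0$, with
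\[ I=\int_{|\mu|>R}|F(\mu)|^2\sqrt{1-R^2/\mu^2}\,d\mu<\infty. \]
Then $|F(\mu)|^2\le CR^2I$ for all real $\mu$ with $|\mu|\ge R-1/R$, where $C$ depends only on $\ell_0$.}

\head{Proof.} Since $F\in L^2(\R)$, the Paley-Wiener theorem shows that $F$ tends to $0$ along $\R$, and that $|F(\lambda)|\e^{-\ell_0|{\rm Im}\,\lambda|}$ is bounded.
Let $\Sigma=\{\mu\in\R:|\mu|\ge R\}$ and $F_0=\max_\Sigma|F|$.
Off $\Sigma$, write $\lambda=R\cos(a+\ii b)$ with $0<a<\pi$. Then
\[ p:={\rm Re}\sqrt{R^2-\lambda^2}=R\sin a\cosh b,\qquad p^2=({\rm Im}\,\lambda)^2+R^2\sin^2a. \]
Hence $F(\lambda)\exp(-\ell_0\sqrt{R^2-\lambda^2})$ is bounded in $\mathbb C\setminus\Sigma$, and the Phragm\'en-Lindel\"of principle gives $|F|\le F_0\e^{\ell_0p}$.

If $\lambda$ is within distance $1/R$ of $\Sigma$, then
\[ 2R|\cos a|=\big||\lambda+R|-|\lambda-R|\big|\ge2R-2/R. \]
So $R^2\sin^2a\le2$ and $p\le2$. Thus $|F|\le\e^{2\ell_0}F_0$ on this neighborhood, and Cauchy's estimate gives $|F'|\le R\,\e^{2\ell_0}F_0$ on $\Sigma$.

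Put $\delta=\e^{-2\ell_0}/(4R)$. Then $|F|\ge F_0/2$ on an interval of length $2\delta$ contained in $\Sigma$. On its outer half, $1-R^2/\mu^2\ge\delta/(2R)$. Therefore
\[ I\ge\frac{F_0^2}4\,\delta\sqrt{\frac\delta{2R}}, \]
which gives $F_0^2\le CR^2I$ and proves the lemma. \eop

By reflection, it suffices to treat $[0,L]$. Suppose that (4.22) is false. Then there is a number $\ell_0$ such that $\ell_\ep(L)\le\ell_0<\ell(L)$ along a sequence $\ep\to0$. As $\ell$ is continuous, we can fix $L_1\in(0,L)$ with
\[ \ell_0<\ell(L_1)<\ell(L). \tag{B.1} \]
Below, $R=1/\ep\ge2$, constants $C$ are independent of $\ep$, and sums run over the atoms $\mu_j$ of $\sigma_+$. These atoms are bounded away from $0$, and $\sum w_j\mu_j^{-2}<\infty$.

\medskip\noindent{\it (a) A bound with respect to the limiting measure}\par\medskip\noindent
Put $F_\ep(\lambda)=\Phi_2^\ep(L,\lambda)/\lambda$ and $F(\lambda)=\Phi_2(L,\lambda)/\lambda$. By proposition 4.3 and (4.6), $F_\ep\to F$ locally uniformly. By (F3), $F_\ep$ has type at most $\ell_0$.
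Equation (4.3) gives $\Phi_2(x,\lambda)/\lambda=\int_0^x\Phi^TH(1,0)^Tdx$. Since $H_{11}=H_{11}^\ep=\e^x/2$, (F1) yields
\[ \int|F_\ep|^2d\sigma_+^\ep\le\e^L,\qquad\sum_jw_j\frac{\Phi_2(L_1,\mu_j)^2}{\mu_j^2}\le\e^L. \tag{B.2} \]

For $|\mu_j|\ge R-1/R$, we apply lemma B.1, in which $I\le\pi R\,\e^L$ by (4.18) and (B.2). We obtain $|F_\ep(\mu_j)|^2\le CR^3\le C|\mu_j|^3$.

For $|\mu_j|<R-1/R$, the square root in (4.17) is at least $1/2$ if $|\mu_j|\le R/2$, and at least $1/R\ge1/(2|\mu_j|)$ otherwise. So $w_j\le4(1+|\mu_j|)w_j^\ep$, and these terms are controlled by (B.2).

Combining the two ranges, we find
\[ \sum_jw_j\,|F_\ep(\mu_j)|^2\mu_j^{-6}\le C. \tag{B.3} \]

\medskip\noindent{\it (b) An interpolation formula}\par\medskip\noindent
Let $W=\Theta+M_+\Phi$ be the Weyl solution of the limiting system, and put $G(\lambda)=W_2(L_1,\lambda)$. From $\Phi_1W_2-\Phi_2W_1=1$ we get, at $x=L_1$,
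\[ -\frac1{\Phi_2W_2}=\frac{W_1}{W_2}-\frac{\Phi_1}{\Phi_2}. \]
Here $W_1/W_2$ is the Weyl function of $[L_1,\infty)$. Also $-\Phi_1/\Phi_2$ has positive imaginary part for ${\rm Im}\,\lambda>0$, because $(\Phi^*J\Phi)'=(\bar\lambda-\lambda)\Phi^*H\Phi$.
Thus $\Phi_2(L_1,\cdot)G$ is a non-zero Herglotz function. Its modulus at $\ii\nu$, $|\nu|\ge1$, lies between $1/(C|\nu|)$ and $C|\nu|$. By (F3),
\[ \ln|G(\ii\nu)|/|\nu|\to-\ell(L_1),\qquad(\nu\to\pm\infty). \tag{B.4} \]

The function $F_\ep G$ is meromorphic, with at most simple poles at the $\mu_j$ and residues $r_j=-w_jF_\ep(\mu_j)\Phi_2(L_1,\mu_j)$.
By (B.2), (B.3) and the Cauchy-Schwarz inequality, $\sum|r_j|\mu_j^{-4}\le C$. Define
\[ k_\ep(\lambda)=\lambda^4\sum_j\frac{r_j}{\mu_j^4(\lambda-\mu_j)},\qquad p_\ep=F_\ep G-k_\ep. \tag{B.5} \]
Then $|k_\ep(\ii\nu)|\le C|\nu|^3$, and $p_\ep$ is entire.
Moreover, $p_\ep$ is of bounded type in both half-planes, being built from Cartwright functions, a Herglotz function and the Cauchy transform of a finite measure.
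For fixed $\ep$, $F_\ep G$ decays along the imaginary axis by (B.1) and (B.4). So $p_\ep(\ii\nu)=O(|\nu|^3)$.

Krein's theorem [21, lecture 16] states that an entire function $p\not\equiv0$ of bounded type in both half-planes has exponential type equal to the larger of the two numbers $\limsup_{\nu\to\pm\infty}\ln|p(\ii\nu)|/|\nu|$.
Hence $p_\ep$ has type zero. Being $O(|\nu|^3)$ on a line, it is a polynomial of degree at most three, by the Phragm\'en-Lindel\"of principle.

\medskip\noindent{\it (c) Passage to the limit}\par\medskip\noindent
Since $k_\ep=O(\lambda^4)$ at $0$, $p_\ep$ is the cubic Taylor polynomial of $F_\ep G$ at $0$. Its coefficients are bounded uniformly in $\ep$, because $F_\ep\to F$ locally uniformly.
So $|F_\ep(\ii\nu)G(\ii\nu)|\le C\nu^3$ for $\nu\ge1$, and letting $\ep\to0$ gives
\[ |F(\ii\nu)G(\ii\nu)|\le C\nu^3,\qquad(\nu\ge1). \]
On the other hand, (F3) and (B.4) give $\ln|F(\ii\nu)G(\ii\nu)|/\nu\to\ell(L)-\ell(L_1)>0$. This contradiction proves proposition 4.4. \eop

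\bigskip\noindent{\bf References}
\begin{enumerate}
\renewcommand{\labelenumi}{[\arabic{enumi}]}
\item Olver P J and Rosenau P 1996 Tri-Hamiltonian duality between solitons and solitary-wave solutions having compact support {\it Phys. Rev. E} {\bf 53} 1900-6
\item Constantin A and Ivanov R I 2008 On an integrable two-component Camassa-Holm shallow water system {\it Phys. Lett. A} {\bf 372} 7129-32
\item Camassa R and Holm D D 1993 An integrable shallow water equation with peaked solitons {\it Phys. Rev. Lett.} {\bf 71} 1661-4
\item Holm D D and Ivanov R I 2011 Two-component CH system: inverse scattering, peakons and geometry {\it Inverse Problems} {\bf 27} 045013
\item Matsuno Y 2017 Multisoliton solutions of the two-component Camassa-Holm system and their reductions {\it J. Phys. A: Math. Theor.} {\bf 50} 345202 (arXiv:1707.03511)
\item Wang G, Li N and Liu Q P 2020 Multi-soliton solutions of a two-component Camassa-Holm system: Darboux transformation approach {\it Commun. Theor. Phys.} {\bf 72} 045003
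\item Sheng H-H, Feng B-F and Yu G-F 2026 On the two-component Camassa-Holm equation: KP reductions and integrable discretizations, arXiv:2612.17822
\item Wu Z-J, Tian S-F, Liu Y and Wang Z 2025 Stability of smooth multisolitons for the two-component Camassa-Holm system {\it J. London Math. Soc.}
\item Grunert K, Holden H and Raynaud X 2012 Global solutions for the two-component Camassa-Holm system {\it Commun. Partial Differ. Equ.} {\bf 37} 2245-71 (arXiv:1111.3188)
\item Eckhardt J 2017 The inverse spectral transform for the conservative Camassa-Holm flow with decaying initial data {\it Arch. Ration. Mech. Anal.} {\bf 224} 21-52
\item Eckhardt J and Kostenko A 2023 The conservative Camassa-Holm flow with step-like irregular initial data, arXiv:2310.06658
\item Chang X-K, Eckhardt J and Kostenko A 2025 Infinite-peakon solutions of the Camassa-Holm equation, arXiv:2509.23826
\item Marchenko V A 1991 The Cauchy problem for the KdV equation with non-decreasing initial data {\it What is Integrability?} ed V E Zakharov (Berlin: Springer) pp 273-318
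\item Hur I, McBride M and Remling C 2016 The Marchenko representation of reflectionless Jacobi and Schr\"odinger operators {\it Trans. Amer. Math. Soc.} {\bf 368} 1251-70
\item Krichever I M 1977 Methods of algebraic geometry in the theory of non-linear equations {\it Russ. Math. Surv.} {\bf 32}(6) 185-213
\item Eckhardt J and Kostenko A 2016 The inverse spectral problem for indefinite strings {\it Invent. Math.} {\bf 204} 939-77
\item de Branges L 1968 {\it Hilbert Spaces of Entire Functions} (Englewood Cliffs, NJ: Prentice-Hall)
\item Remling C 2018 {\it Spectral Theory of Canonical Systems} (Berlin: De Gruyter)
\item Matsuno Y 2007 The peakon limit of the $N$-soliton solution of the Camassa-Holm equation {\it J. Phys. Soc. Jpn.} {\bf 76} 034003
\item Eckhardt J and Kostenko A 2017 Quadratic operator pencils associated with the conservative Camassa-Holm flow {\it Bull. Soc. Math. France} {\bf 145} 47-95
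\item Levin B Ya 1996 {\it Lectures on Entire Functions} (Providence, RI: American Mathematical Society)
\end{enumerate}

\end{document}
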